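\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rules}[theorem]{Rule}
\numberwithin{equation}{section}

\def\geh{\mathfrak{g}}
\def\ot{\otimes}
\def\veps{\varepsilon}
\def\vphi{\varphi}
\def\Z{{\mathbb Z}}
\def\Zn{\Z_{\ge0}}
\def\et#1{\tilde{e}_{#1}}
\def\ft#1{\tilde{f}_{#1}}
\def\word{\mathsf{w}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inp}{in}

\title{Combinatorial $R$ matrices characterize\\
Kirillov--Reshetikhin crystals :\\ $A^{(1)}_n$ and $D^{(1)}_n$ cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study simple crystals of type $A^{(1)}_n$ $(n\ge2)$ and $D^{(1)}_n$
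without assuming that they come from modules. We prove that such a crystal has a
combinatorial $R$ matrix with every simple crystal if and only if it is a
tensor product of Kirillov--Reshetikhin crystals. We also construct simple
crystals that are not such tensor products. They disprove a conjecture of
Bandlow, Schilling and Thi\'ery.
\end{abstract}

\section{Introduction}

Two affine crystals $B$ and $B'$ have a combinatorial $R$ matrix when
$B\ot B'$ is isomorphic to $B'\ot B$ and the isomorphism admits an energy
function. The notion goes back to \cite{KMN,NY}. Existence is usually obtained
from the quantum $R$ matrix of two modules \cite{KMN,Ka}, and one then looks for
a rule that computes the result. Hatayama, Kuniba, Okado and Takagi found such
rules for one-row crystals by column insertion \cite{HKOT}; see \cite{OSa} for
a later extension. The crystals in these works are Kirillov--Reshetikhin (KR)
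crystals $B^{r,s}$ \cite{HKOTY,OS}. We call a tensor product of KR crystals a
{\em KR product}.

A basic question is whether the theory contains anything besides KR products.
Kashiwara conjectured that good modules in the sense of \cite{Ka} give no other
crystals (see \cite{BST}). The crystal of a good module is {\em simple}
\cite{AK}, and simplicity is a condition on the graph alone, so the question can
be asked without reference to modules. In this direction Bandlow, Schilling and
Thi\'ery \cite{BST} proved that a tensor product of two rectangular crystals of
type $A_n$ $(n\ge2)$ has only one connected promotion operator. They
conjectured the same uniqueness, up to isomorphism, for any number of factors.
To our knowledge no simple crystal of type $A^{(1)}_n$ $(n\ge2)$ or $D^{(1)}_n$
other than a KR product has been found. Nor was it known whether the axioms
force the existence of combinatorial $R$ matrices.

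We settle both points for these two types.
\begin{enumerate}
\item Every simple crystal has a combinatorial $R$ matrix with every KR product
(Theorem \ref{th:R}).
\item For all $r,s$ and large $m$, the $0$-arrows of $(B^{r,s})^{\ot m}$ can be
changed so as to give simple crystals that are not KR products. Their number
tends to infinity with $m$, and two of them need not have a combinatorial $R$
matrix (Theorem \ref{th:new}). The conjecture of \cite{BST} fails for every
$n\ge2$ and every rectangle (Corollary \ref{cor:BST}).
\item A simple crystal that has a combinatorial $R$ matrix with every simple
crystal is a KR product (Theorem \ref{th:center}).
\end{enumerate}
Thus the simple crystals form a noncommutative monoid under $\ot$, and the KR
products are exactly its center. We do not assert that the new crystals come
from modules, so Kashiwara's conjecture on good modules is not affected.

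Our main tool is a scattering map attached to a simple crystal. It acts on
arrays of integers that we call currents, and it determines the crystal.
The construction uses Lusztig's piecewise linear map \cite{Lu}. It is related to
the factorization of combinatorial $R$ matrices into Weyl group operators
\cite{HKT} and to the tetrahedron equation at $q=0$ \cite{KOS}. KR crystals act
on currents as the carriers of a box-ball system \cite{TM}, and this action is
linearized by rigged configurations, as in \cite{KOSTY}. The new crystals
change the distances between solitons of equal size. Here we borrow the marker
method of symbolic dynamics \cite{He}. The third result is modeled on Ryan's
theorem \cite{Ry} that the central automorphisms of a full shift are the shifts.

The paper is organized as follows. Section \ref{sec:crystals} fixes the
definitions. In Section \ref{sec:scat} we introduce the scattering map and prove
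the first result. In Section \ref{sec:new} we recall rigged configurations, give
the rule for the new $0$-arrows, and prove the other two results.
Examples are in Section \ref{subsec:ex}.

\section{Simple crystals and combinatorial $R$ matrix}
\label{sec:crystals}

Throughout, $\geh$ is of type $A^{(1)}_n$ $(n\ge2)$ or $D^{(1)}_n$ $(n\ge4)$.
Let $I=\{0,\dots,n\}$ and $I_0=I\setminus\{0\}$, and let $W$ be the affine Weyl
group. Crystals are finite, $\veps_i$ and $\vphi_i$ are the distances to the ends
of an $i$-string, and weights are regarded as classical weights. The operator
$\et{i}$ acts on the left factor of $b\ot b'$ if and only if
$\vphi_i(b)\ge\veps_i(b')$. An element is {\em highest} if $\veps_i=0$ for all
$i\in I_0$.

A crystal is {\em regular} if, for each pair of indices, its components are
crystals of irreducible modules over the corresponding algebra
$\mathfrak{sl}_3$ or $\mathfrak{sl}_2\times\mathfrak{sl}_2$. The analogous
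statement then holds for each proper subset of $I$ \cite{KMN}, and $W$ acts, with
$s_i$ reversing the $i$-strings. An element $b$ is {\em extremal} if
$\min(\veps_i(wb),\vphi_i(wb))=0$ for all $w\in W$ and $i\in I$.
A regular crystal is {\em simple} \cite{AK} if there is a dominant weight
$\lambda$ such that all weights lie in the convex hull of $W\lambda$, exactly one
element has weight $\lambda$, and every extremal element has weight in
$W\lambda$. We always denote the element of weight $\lambda$ by $u$.
Simple crystals are connected, and their tensor products are simple \cite{AK}.
There is at most one isomorphism between two of them.

A {\em combinatorial $R$ matrix} for $B$ and $B'$ is an isomorphism
$\iota:B\ot B'\to B'\ot B$ together with an {\em energy function}
$H:B\ot B'\to\Z$. The latter is constant along $i$-arrows for $i\neq0$ and
satisfies
\begin{equation}\label{eq:H}
H(\et{0}b)-H(b)=\chi(\et{0}\text{ acts on $B'$ in }\iota(b))
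-\chi(\et{0}\text{ acts on $B'$ in }b),
\end{equation}
where $\chi$ is $1$ or $0$ according as the statement is true or false.

The KR crystal $B^{r,s}$ $(r\in I_0,\ s\ge1)$ is simple with $\lambda=s\varpi_r$,
and it is perfect of level $s$ \cite{OS,O,FOS}. Its classical decomposition
shows the following.
\begin{equation}\label{eq:top}
\parbox{0.85\textwidth}{For $a,a'\in I_0$, the elements of $B^{r,s}$ with weight
in $s\varpi_r+\Z\alpha_a+\Z\alpha_{a'}$ lie in the classical component of $u$.}
\end{equation}
The one-element crystal counts as a KR product.

\section{Scattering by a simple crystal}
\label{sec:scat}

\subsection{Definitions : the local rule}

Let $B$ be regular and put $(c)_+=\max(c,0)$. For $i\in I$ define
$L_i:\Zn\times B\to B\times\Zn$, $(c,b)\mapsto(b',c')$, by
\begin{equation}\label{eq:L}
b'=\et{i}^{\,(\veps_i(b)-c)_+}b,\qquad c'=\vphi_i(b)+(c-\veps_i(b))_+ .
\end{equation}
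We call $c$ the {\em input}, $c'$ the {\em output}, and $b,b'$ the {\em states}.
A large input leaves the state unchanged. The map $L_i$ is bijective, its inverse
being given by the same formulas with $\et{i},\veps_i,\vphi_i$ replaced by
$\ft{i},\vphi_i,\veps_i$. We have
\begin{equation}\label{eq:wt}
s_i\wt b'=\wt b+(c-c')\alpha_i .
\end{equation}
If $v$ is the top of an $i$-string of length $c$, then
$\et{i}^{\max}(v\ot b)=v\ot b'$ and $c'=\vphi_i(v\ot b)$. Hence $L_i$ acts on
$b_1\ot b_2$ by acting on $b_1$ and passing the output to $b_2$.

Let $\Lambda$ be Lusztig's involution of $\Zn^3$:
\[
\Lambda(x,y,z)=\bigl(y+z-\min(x,z),\ \min(x,z),\ x+y-\min(x,z)\bigr).
\]

\begin{lemma}\label{lem:braid}
If $i$ and $i'$ are distinct and not adjacent, then $L_i$ and $L_{i'}$ commute.
Suppose they are adjacent. Apply $L_i,L_{i'},L_i$ to $b$ with inputs $\mathbf c$,
and apply $L_{i'},L_i,L_{i'}$ to $b$ with inputs $\Lambda\mathbf c$. Then the
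final states agree, and the outputs are related by $\Lambda$.
\end{lemma}

\begin{proof}
The first assertion is clear. The second passes to tensor products and to
components, so it suffices to treat the $\mathfrak{sl}_3$ crystal $1\to2\to3$.
For inputs $(x,y,z)$, the final state and the outputs are as follows.
\[
\begin{array}{c|ll|ll}
b&\multicolumn{2}{c|}{L_1,L_2,L_1}&\multicolumn{2}{c}{L_2,L_1,L_2}\\ \hline
1&&1;\ (x{+}1,y,z{+}1)&&1;\ (x,y{+}1,z)\\ \hline
2&x,z>0&2;\ (x{-}1,y{+}1,z{-}1)&y>0&2;\ (x{+}1,y{-}1,z{+}1)\\
 &x>0=z&1;\ (x{-}1,y{+}1,0)&y=0&1;\ (x{+}1,0,z)\\
 &x=0&1;\ (0,y,z{+}1)&&\\ \hline
3&y>0&3;\ (x,y{-}1,z)&x,z>0&3;\ (x{-}1,y,z{-}1)\\
 &y=0<z&2;\ (x,0,z{-}1)&x>0=z&2;\ (x{-}1,y,0)\\
 &&&x=0<y&2;\ (0,y{-}1,z{+}1)\\
 &y=z=0&1;\ (x,0,0)&x=y=0&1;\ (0,0,z)
\end{array}
\]
Conjugation by $\Lambda$ turns the left column into the right one.
\end{proof}

\subsection{Definitions : currents}

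Let $V$ be the real span of the classical coweights. The hyperplanes
$H_{\alpha,k}=\{\alpha=k\}$, where $\alpha$ is a positive classical root and
$k\in\Z$, cut $V$ into the alcoves $wA_0$ $(w\in W)$. Here $A_0$ is defined by
$0<\alpha<1$ for all $\alpha$. The common face of $wA_0$ and $ws_iA_0$ is a
{\em panel of type $i$}.

By a {\em gallery} we mean a sequence of adjacent alcoves that crosses
hyperplanes $H_{\alpha,k}$ only in the direction of increasing $\alpha$. A panel
is {\em below} (resp.~{\em above}) an alcove $A$ if it is crossed by a gallery
ending (resp.~starting) at $A$. Fix a strictly dominant element $t$ of the coroot
lattice $Q^\vee$. There is a gallery from $A$ to $A+t$, and any given panel lies
between $A-Nt$ and $A+Nt$ for large $N$.

Galleries are reduced words. So two galleries with the same ends are connected
by moves that replace one half of the circuit around a face of codimension two by
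the other half. A {\em current} is a function $x$ from panels to $\Zn$, whose
values we call {\em loads}, with the following properties.
\begin{enumerate}
\item Where two hyperplanes meet, opposite panels have equal loads. Where three
meet, the triples of loads along the two halves of the circuit are related by
$\Lambda$.
\item $x$ vanishes below some alcove and above some alcove.
\end{enumerate}
A sequence of moves that returns to the same gallery returns the same loads. For
finite Weyl groups this is in \cite{Lu}. The general case follows because the
relations among moves come from finite parabolic subgroups of rank three
\cite{Ti}. Consequently any loads on a gallery from $A$ to $A'$ extend uniquely
to a current that vanishes below $A$ and above $A'$.

Suppose $x$ arises in this way, with load $c_H$ on $H=H_{\alpha_H,k_H}$. Its
{\em mass} $\sum c_H\alpha_H$ and its {\em degree} $\deg x=\sum c_Hk_H$ are
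invariant under moves.

A current is {\em pure of color $a\in I_0$} if its mass is a multiple of
$\alpha_a$. A simple root is not a sum of two positive roots, and
$\Lambda(c,0,0)=(0,0,c)$. So such a current has a constant load $x_k$ on each
$H_{\alpha_a,k}$, and it is the same thing as a finitely supported sequence
$(x_k)_{k\in\Z}$ in $\Zn$. We write $\sigma$ for the shift,
$(\sigma x)_k=x_{k-1}$.

\subsection{The scattering map}

Let $B$ be simple. Along a gallery we apply $L_i$ at each panel of type $i$. For
a state $b$ at $wA_0$ put $\mu=w(\wt b)$. If the next panel has type $i$ and lies
in $H_{\alpha,k}$, then $w\alpha_i=k\delta-\alpha$. By (\ref{eq:wt}), crossing it
changes $\mu$ into
\begin{equation}\label{eq:mu}
\mu'=\mu+(c'-c)(\alpha-k\delta).
\end{equation}
Until the proof of Theorem \ref{th:R} we put $\delta=0$. At each alcove the unique
state with $\mu=\lambda$ is called the {\em vacuum}. With input zero the vacuum
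goes to the vacuum and has output zero.

\begin{lemma}\label{lem:flush}
If the inputs vanish on a gallery from $A$ to $A+|B|t$, then the final state is
the vacuum. If the outputs vanish there, then the initial state is the vacuum.
\end{lemma}

\begin{proof}
Let $F:B\to B$ be the passage from $A$ to $A+t$ with inputs zero. Translation by
$t$ preserves types, so the final state $b$ is in the image of $F^{|B|}$. It is
therefore a periodic point of $F$. By (\ref{eq:mu}) the outputs vanish along its
cycle. Hence, for $N$ a multiple of the period, $b$ passes from $A-Nt$ to $A+Nt$
with all inputs and outputs zero. By Lemma \ref{lem:braid} this holds on every
gallery between these alcoves. At each panel of such a gallery the state has
$\vphi_i=0$ and is changed by $s_i$. Since every panel occurs for large $N$, the
element $b$ is extremal and $\mu$ is dominant. So $b$ is the vacuum. For the
second assertion use the inverses of the $L_i$.
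\end{proof}

Given a current $x$, start from the vacuum far below and use the loads of $x$ as
inputs. By Lemma \ref{lem:braid} this gives a state at every alcove and an output
at every panel. We call this the {\em run} of $x$. By Lemma \ref{lem:flush} the
state is the vacuum far above, so the outputs form a current $S_Bx$.

The {\em scattering map} $S_B$ is a bijection, since runs can be reversed. It
preserves mass by (\ref{eq:mu}) and commutes with translations by $Q^\vee$.
Moreover
\[
S_{B\ot B'}=S_{B'}S_B .
\]
Each $a\in I_0$ has a neighbor $a'\in I_0$, and translation by
$-\alpha_{a'}^\vee$ acts as $\sigma$ on pure currents of color $a$. So $S_B$
commutes with $\sigma$.

Running backward with outputs zero shows that every $b\in B$ occurs as a state at
every alcove. At $A_0$ it gives a unique current $\inp_B(b)$ that vanishes above
$A_0$, has state $b$ at $A_0$, and has no output below $A_0$.

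\begin{proposition}\label{pr:det}
If $B,B'$ are simple and $S_B=S_{B'}$, then $B\simeq B'$.
\end{proposition}

\begin{proof}
The state at $A$ does not change if we replace $x$ by zero above $A$. For the
truncated current, the state at $A$ determines the outputs above $A$.
Conversely these outputs determine the state, by running backward from the
vacuum. Hence there is a bijection $\psi_A:B\to B'$ that matches the states at
$A$ in the two runs of every current. These bijections intertwine the maps $L_i$.
Large inputs show that $\psi_A$ is independent of $A$. The outputs determine
$\veps_i$ and $\vphi_i$, and the input $\veps_i(b)-1$ gives $\et{i}b$.
\end{proof}

\subsection{Splitting lemma}

We say that $x$ {\em splits at $A$ with margin $N$} if it vanishes between
$A-Nt$ and $A+Nt$. Let $x_-$ then be the current equal to $x$ below $A$ and to zero
above $A$, and define $x_+$ in the opposite way. The splitting is {\em proper} if
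both are nonzero.

\begin{lemma}\label{lem:split}
A current that is not pure has a proper splitting with any given margin.
\end{lemma}

\begin{proof}
Suppose $x\neq0$ has mass $\beta$ and has no proper splitting with margin $N$.
For generic $p\in V$ the line $p+\tau t$ $(\tau\in\mathbb R)$ traces a gallery.
It meets $H$ at time $\tau_H=(k_H-\alpha_H(p))/\alpha_H(t)$, in a panel with some
load $c_H$. The number of nonzero $c_H$ is bounded, and so are the gaps between
their times. The mean of the $\tau_H$ with weights $c_H\alpha_H(t)$ is
$\bar\tau=(\deg x-\beta(p))/\beta(t)$. Hence the function
\[
G(p)=\sum_Hc_H\alpha_H(t)(\tau_H-\bar\tau)^2
=\sum_Hc_H\alpha_H(t)\tau_H^2-\beta(t)\bar\tau^2
\]
is bounded.

Move $p$ along a generic straight line with direction $v$. The $c_H$ change only
at a discrete set of points, where $p+\mathbb Rt$ meets faces of codimension two.
The hyperplanes through such a face have equal $\tau_H$, and the sum of their
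$c_H\alpha_H$ does not change. So the last sum above is continuous, and so is its
derivative $-2\sum c_H\alpha_H(v)\tau_H$. Elsewhere
\[
\frac12G''=\sum_Hc_H\frac{\alpha_H(v)^2}{\alpha_H(t)}
-\frac{\beta(v)^2}{\beta(t)}\ \ge0
\]
by the Cauchy--Schwarz inequality. A bounded convex function on a line is
constant, so equality holds. As $v$ is generic, all $H$ with $c_H\ne0$ have the
same root $\alpha$, which is determined by $\beta$. Thus $x$ is supported on the
hyperplanes $H_{\alpha,k}$.

Suppose $\alpha$ is a sum of two positive roots. Each $H_{\alpha,k}$ then contains
a face at which it is the middle one of three hyperplanes. Since
$\Lambda(0,c,0)=(c,0,c)$, its loads vanish at all such faces. They do not change
across its other faces. This gives $x=0$. Hence $\alpha$ is simple and $x$ is pure.
\end{proof}

Call a map $S$ of currents {\em local} if there is an $N$ with the following
property. Whenever $x$ splits at $A$ with margin $N$, the current $Sx$ agrees with
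$Sx_-$ below $A$ and with $Sx_+$ above $A$. Scattering maps are local by Lemma
\ref{lem:flush}, and translations by coweights are local. Induction on the mass
gives

\begin{coro}\label{cor:local}
Two local maps that agree on the pure currents of mass $\le\beta$ agree on all
currents of mass $\le\beta$.
\end{coro}

\subsection{Carriers and solitons}

For a sequence $x=(x_k)$ define $T_lx$ by
\begin{equation}\label{eq:T}
y_{k+1}=\min(x_k,\,l-y_k),\qquad (T_lx)_k=x_k+y_k-y_{k+1},
\end{equation}
with $y_k=0$ for $k\ll0$. This is the box-ball evolution with a carrier of
capacity $l$ and boxes of unlimited capacity \cite{TM}. Put
$E_l(x)=\deg T_lx-\deg x=\sum_k y_k$.

\begin{lemma}\label{lem:KR}
$S_{B^{a,l}}$ acts as $T_l$ on pure currents of color $a$ and fixes those of other
colors. It is the translation by $\varpi_a^\vee$ on all currents whose mass has
$\alpha_a$-coefficient at most $l$.
\end{lemma}

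\begin{proof}
In the run of a pure current of color $a$ we have $\mu=l\varpi_a-y\alpha_a$ for
some $y$. By (\ref{eq:top}), on reaching a panel of type $i$ in $H_{\alpha_a,k}$
the state has $\vphi_i=y$ and $\veps_i=l-y$. So (\ref{eq:L}) becomes
(\ref{eq:T}). For another color the same holds with $l=0$. Finally $T_lx=\sigma x$
if $\sum x_k\le l$, and Corollary \ref{cor:local} applies.
\end{proof}

An {\em $l$-soliton} is a sequence with sum $l$ whose support is contained in two
consecutive sites. The $l$-solitons form one orbit of $T_1$, on which $T_1$ raises
the degree by one. A sequence $z$ with sum $l\ge1$ satisfies
\begin{equation}\label{eq:sol}
z\text{ is an $l$-soliton}\iff T_1^lz=\sigma z .
\end{equation}
Indeed, the implication from left to right is immediate. Conversely, $\sigma$
raises the degree by $l$, while $E_1\ge1$ with equality only on solitons.

\begin{lemma}\label{lem:collide}
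Let $a,a'\in I_0$ be adjacent, let $x$ be a sequence, and let $z$ be an
$l$-soliton. There is a current, supported on the hyperplanes of
$\alpha_a$, $\alpha_{a'}$ and $\alpha_a+\alpha_{a'}$, of the following form. Outside a
region where $\alpha_a$ and $\alpha_{a'}$ are both bounded, its loads are
\[
\begin{array}{lll}
\text{on the }H_{\alpha_a,k}:& x\ \text{ for }\alpha_{a'}\gg0,&
T_lx\ \text{ for }\alpha_{a'}\ll0,\\
\text{on the }H_{\alpha_{a'},h}:& z\ \text{ for }\alpha_a\ll0,&
T_1^{-E_l(x)}z\ \text{ for }\alpha_a\gg0,
\end{array}
\]
and zero otherwise.
\end{lemma}

\begin{proof}
We take loads that depend only on the coordinates $(\alpha_a,\alpha_{a'})$. They
need only be checked at the integer points $(k,h)$ of this plane. At any other
face at most one of the three roots occurs, and it is not the middle one.

Let $g,p,q$ be the loads of the edges joining $(k,h)$ to $(k,h+1)$, $(k-1,h)$ and
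$(k-1,h+1)$. Put $c=\min(g,p)$. The condition says that the edges to
$(k,h-1)$, $(k+1,h)$ and $(k+1,h-1)$ have loads $g+q-c$, $p+q-c$ and $c$. This
determines all loads from $x$ and $z$, working through $k$ in increasing order
and, for each $k$, through $h$ in decreasing order.

Regard $p$ as a number of free particles at height $h$, and $q$ as a number of
bound particles at height $h+\frac12$. There are $l$ particles in all. In crossing
the line $\alpha_a=k$, each bound particle becomes free and some free particles
become bound. Either change lowers the height by $\frac12$.

We claim that the heights always lie in an interval of length one. Suppose this
holds before the crossing. Then $g$ meets every free particle before it receives
any $q$. So if $y_k$ particles are bound, the highest $\min(x_k,l-y_k)$ free
particles become bound, and the final value of $g$ is $(T_lx)_k$. If the greatest
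height is a half-integer, it drops by $\frac12$ and the claim persists. If it is an
integer $h+1$, a particle falls below $h$ only when all particles at $h+1$ fall as
well, and again the claim persists.

In the end all particles are free, so they form an $l$-soliton. Its degree is
$\deg z-\sum y_k$. The loads obtained vanish deep in the dominant and antidominant
chambers, so they define a current.
\end{proof}

\begin{proposition}\label{pr:comm}
Let $B$ be simple. On pure currents of each color, $S_B$ sends $l$-solitons to
$l$-solitons, commutes with $T_l$, and preserves $E_l$, for all $l\ge1$.
\end{proposition}

\begin{proof}
Write $S=S_B$, and suppose first that $S$ preserves $l$-solitons. Let $X(x,z)$ be
the current of Lemma \ref{lem:collide}. On a gallery passing through
$\alpha_a\ll0\ll\alpha_{a'}$ it splits into the pure currents $z$ and $x$. So
$SX(x,z)$ and $X(Sx,Sz)$ agree on this gallery, and are therefore equal. On a gallery
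passing through $\alpha_{a'}\ll0\ll\alpha_a$ their equality reads
\[
ST_lx=T_lSx,\qquad ST_1^{-E_l(x)}z=T_1^{-E_l(Sx)}Sz .
\]
For $l=1$ the hypothesis holds by conservation of mass. Thus $S$ commutes with
$T_1$ in every color. By (\ref{eq:sol}) the hypothesis then holds for all $l$, and
the two equations give the remaining claims.
\end{proof}

\subsection{Main theorem : existence of combinatorial $R$ matrices}

\begin{theorem}\label{th:R}
Any simple crystal $B$ and any KR product $K$ have a combinatorial $R$ matrix.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:KR} and Proposition \ref{pr:comm}, the maps $S_{B\ot K}$ and
$S_{K\ot B}$ agree on pure currents. Corollary \ref{cor:local} and Proposition
\ref{pr:det} give the isomorphism $\iota$.

Put $E_K(x)=\deg S_Kx-\deg x$. The difference $E_K(S_Bx)-E_K(x)$ vanishes on pure
currents by Proposition \ref{pr:comm}. It is additive under splittings with a
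large margin. By Lemma \ref{lem:split} it vanishes for all $x$.

Now let $\et{0}$ add the affine root $\alpha_0$ to the weight, so that
(\ref{eq:mu}) holds with $\delta$ retained. Take a gallery from $A_0$ to $A_0+Nt$
and inputs $x$ on it that carry $u\in K$ to $u$. By (\ref{eq:mu}), the number of
applications of $\et{0}$ plus $E_K(x)$ depends only on the gallery.

Consider a closed walk in $B\ot K$ that starts at $u\ot u$ and uses only the
$\et{i}$. It is the run of some current $x$ on such a gallery: every type occurs
infinitely often in a periodic gallery, and large inputs allow us to wait. In this
run $K$ receives $S_Bx$. In the image of the walk under $\iota$ it receives $x$.
Hence the right side of (\ref{eq:H}) sums to zero over the walk. By Lemma
\ref{lem:flush} each element is joined to $u\ot u$ by such walks in both directions.
Therefore $H$ exists.
\end{proof}

\begin{coro}\label{cor:pr}
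In type $A^{(1)}_n$ every simple crystal has a bijection $\mathrm{pr}$ with
$\mathrm{pr}\,\et{i}=\et{i+1}\mathrm{pr}$ for all $i\in\Z/(n+1)$ and
$\mathrm{pr}^{n+1}=\mathrm{id}$.
\end{coro}

\begin{proof}
Translation by $\varpi_1^\vee$ rotates the types of panels by one step. So it
conjugates $S_B$ into the scattering map of $B$ with its colors rotated. On pure
currents this translation is $\sigma$ or the identity, and it commutes with $S_B$.
Apply Corollary \ref{cor:local} and Proposition \ref{pr:det}. Finally,
$\mathrm{pr}^{n+1}$ is an automorphism of $B$, hence trivial.
\end{proof}

\section{New simple crystals}
\label{sec:new}

\subsection{Definitions : rigged configurations}

A {\em rigged configuration} is a finite multiset of {\em strings}. Each string
has a color $a\in I_0$, a length $l\ge1$ and a rigging in $\Z$. Let $m^{(a)}_l$ be
the number of strings of color $a$ and length $l$, which we call $(a,l)$-strings.
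For a KR product $M$ with $n^{(a)}_l$ factors $B^{a,l}$, the vacancy numbers are
\[
p^{(a)}_l=\sum_k\min(l,k)\Bigl(n^{(a)}_k-2m^{(a)}_k+\sum_{a'\sim a}m^{(a')}_k\Bigr),
\]
where $a'\sim a$ denotes adjacency in $I_0$. The rigged configuration is
{\em admissible} for $M$ if all $p^{(a)}_l\ge0$ and the rigging of each
$(a,l)$-string lies in $[0,p^{(a)}_l]$. An $(a,l)$-string with rigging $p^{(a)}_l$ is
{\em singular}.

We use the rigged configuration bijection $\Phi$ of \cite{KSS} in type $A$ (see
\cite{S} for the crystal formulation) and of \cite{OSSS} in type $D$. In our order
of tensor factors, opposite to that of \cite{S,OSSS}, it has these properties.
\begin{itemize}
\item[(R1)] $\Phi$ maps the highest elements of $M$ bijectively onto the admissible
rigged configurations. The weight is $\lambda-\sum l\,m^{(a)}_l\alpha_a$. We extend
$\Phi$ to $M$ so that it is constant on classical components.
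\item[(R2)] $\Phi$ is invariant under the isomorphisms that permute tensor factors.
\item[(R3)] The Lusztig involution, which reverses the order of the factors,
replaces the rigging $J$ of each $(a,l)$-string by $p^{(a)}_l-J$.
\item[(R4)] Let $b$ be highest and $u\in B^{a,s}$. Then $\Phi(b\ot u)=\Phi(b)$, and
$\Phi(u\ot b)$ is obtained from $\Phi(b)$ by adding $\min(l,s)$ to the rigging of
each $(a,l)$-string.
\item[(R5)] Let $b\ot p\in M\ot B^{1,s}$ be highest. Then $\Phi(b)$ and $p$ are
computed from $\Phi(b\ot p)$ in rounds $k=s,\dots,1$. Round $k$ splits $B^{1,k}$
into $B^{1,k-1}\ot B^{1,1}$ and removes the last factor. It selects strings one
after another, each time the shortest eligible singular string of a prescribed
color. They have length at least $k$, and there are at most two of each color.
These are shortened by one and made singular. All other riggings are kept, and the
selection determines the removed letter.
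\end{itemize}

\subsection{Rigged configuration of a current}

\begin{proposition}\label{pr:lin}
There is a bijection $\rho$ from currents to rigged configurations such that:
\begin{itemize}
\item[(i)] $\rho(\inp_M(b))=\Phi(b)$ for each highest element $b$ of a KR product $M$;
\item[(ii)] $S_{B^{a,s}}$ subtracts $\min(l,s)$ from the rigging of each
$(a,l)$-string, and translation by $\varpi_a^\vee$ subtracts $l$. Both leave the
other colors alone.
\end{itemize}
The mass of the current is $\sum l\,m^{(a)}_l\alpha_a$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of currents that vanish above $-A_0$. The galleries
from $-A_0$ to $A_0$ are the reduced words of the longest classical Weyl group
element. If $b$ is highest, running backward along one of them with outputs zero
gives inputs zero. So $\inp_M(b)\in\mathcal P$. Conversely the state at $A_0$ in the
run of any $x\in\mathcal P$ is highest, since such a gallery can end with any type
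in $I_0$.

Let $x\in\mathcal P$. By Lemma \ref{lem:KR} there is a KR product $M$ such that
$S_Mx$ vanishes below $A_0$. Then $x=\inp_M(b)$ with $b$ highest, and we put
$\rho(x)=\Phi(b)$. If also $x=\inp_{M'}(b')$, the isomorphism
$M\ot M'\to M'\ot M$ sends $b\ot u$ to $b'\ot u$, because both are the state at
$A_0$ in the run of $x$. By (R2) and (R4), $\rho$ is well defined. By (R1) it maps
$\mathcal P$ bijectively onto the rigged configurations with nonnegative riggings,
as each of these is admissible for large $M$.

For a KR product $P$ we have $S_P^{-1}\inp_M(b)=\inp_{P\ot M}(u\ot b)$. So (R4)
describes $S_P^{-1}$ on $\mathcal P$. The maps $S_P$ commute, and every current is
moved into $\mathcal P$ by some $S_P^{-1}$. Hence $\rho$ extends uniquely to a
bijection satisfying the first part of (ii). The second part follows from Lemma
\ref{lem:KR}.
\end{proof}

A nonzero pure current is a {\em $j$-train} if all its strings have length $j$.
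This is equivalent to $T_1^jx=\sigma x$, so scattering maps preserve $j$-trains.
If the riggings are $J_1\le\dots\le J_N$, the {\em shape} of the train is the binary
word $1\,0^{J_2-J_1}1\cdots 0^{J_N-J_{N-1}}1$. Two $j$-trains of one color have the
same shape exactly when they lie in one orbit of $T_1$.

\subsection{Rearrangement lemma}

Fix $r\in I_0$ and $j\ge1$. Let $b$ be an element of a KR product $M$, and let
$J_1\le\dots\le J_N$ be the riggings of the $(r,j)$-strings in $\Phi(b)$. The
{\em word} of $b$ is
\[
\word(b)=0^{J_1}\,1\,0^{J_2-J_1}\,1\cdots1\,0^{p^{(r)}_j-J_N}.
\]
Any rearrangement $\word'$ of its letters defines another admissible rigged
configuration of the same weight. The corresponding classical component is
isomorphic to that of $b$. We denote by $b[\word']$ the image of $b$ under this
isomorphism.

By construction, rearrangements commute with the classical arrows. The next lemma
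says that away from the ends of the word they commute with the $0$-arrows as well.

\begin{lemma}\label{lem:tube}
There is a constant $d$, depending only on $\geh$ and $j$, with the following
property. Let $b,b'\in M$ lie in one $i$-string, and let $\word(b)=z_1Uz_2$ with
$|z_1|=|z_2|=d$. Then we can write $\word(b')=z_1'Uz_2'$ with
$|z_1'|,|z_2'|\le2d$, in such a way that for every rearrangement $\tilde U$ of $U$
the elements
\[
\tilde b=b[z_1\tilde Uz_2],\qquad \tilde b'=b'[z_1'\tilde Uz_2']
\]
lie in one $i$-string and have the same $\veps_i,\vphi_i$ as $b$ and $b'$,
respectively.
\end{lemma}

\begin{proof}
Only $i=0$ needs a proof. Here bounded means bounded in terms of $\geh$ and $j$.

\medskip\noindent
Claim 1: Let $p\in B^{1,s}$ with $s$ arbitrary. The words of $b\ot p$ and $b$ differ
only in final segments of bounded length. A rearrangement of the common part sends
$b\ot p$ to $\tilde b\ot p$, where $\tilde b$ is the image of $b$.

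First let $b\ot p$ be highest, and apply (R5). A round $k\ge j+2$ does not consult
the $(r,j)$-strings, and it changes neither them nor $p^{(r)}_j$. Each of the other
rounds, at most $j+1$ in number, consults only the last two letters of the word. It
removes at most two singular $(r,j)$-strings, creates at most two, and changes
$p^{(r)}_j$ by a bounded amount. So it replaces a bounded final segment by another,
independently of the arrangement of the rest. This proves the claim for highest
elements. The isomorphism between the components of $b$ and $\tilde b$, tensored
with the identity of $B^{1,s}$, extends it to all elements.

By (R3) the same holds for $p\ot b$, with initial segments in place of final ones.

\medskip\noindent
Claim 2: Put $h=n+1$ in type $A$ and $h=2$ in type $D$, and let $c\ge0$. For large
$s$ there is an element $p$ of $P=(B^{1,s})^{\ot h}$ such that
\[
\iota(p\ot b)\in\et{0}^{\,(\veps_0(b)-c)_+}b\ot P\qquad\text{for all }b\in M .
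\]

The coweight $t_1=h\varpi_1^\vee$ lies in $Q^\vee$. A gallery from $A_0$ to
$A_0+t_1$ begins with a panel of type $0$. Put the load $c$ on it, and loads larger
than $|M|$ on the remaining panels. Let $x_b$ be the current that equals $\inp_M(b)$
below $A_0$, has these loads, and vanishes above $A_0+t_1$. Its run in $M$ has the
state $b$ at $A_0$ and the state $b'=\et{0}^{\,(\veps_0(b)-c)_+}b$ at $A_0+t_1$.

Let $x'_b$ be the translate of $x_b$ by $-t_1$. For large $s$, Lemma \ref{lem:KR}
gives $S_Px'_b=x_b$ for all $b$. The runs of $x_b'$ in $P\ot M$ and in $M\ot P$
therefore have states of the form $p\ot b$ and $b'\ot p'$ at $A_0$. These correspond
under $\iota$. As $x_b'$ vanishes above $A_0$, the element $p$ is determined by the
outputs of $P$ above $A_0$. These do not depend on $b$. Claim 2 is proved.

\medskip
Now let $b'=\et{0}^kb$, and take $c=\veps_0(b)-k$. By (R2), the elements $p\ot b$
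and $b'\ot p'$ have the same word, and $\iota$ commutes with its rearrangements.
Apply Claim 1 $h$ times at each end. We find that $\word(b)$ and $\word(b')$ have a
common middle part, with four flanks of length at most some bounded $d$. For each
rearrangement of this part, $\iota(p\ot\tilde b)=\tilde b'\ot p'$. So Claim 2 gives
$\tilde b'=\et{0}^{\,(\veps_0(\tilde b)-c)_+}\tilde b$. Rearrangements preserve
weights, so the case $c=0$ shows that they preserve $\veps_0$, and hence $\vphi_0$.
Trimming the middle part until the flanks of $b$, or those of $b'$, have length
exactly $d$ yields the lemma.
\end{proof}

\subsection{Changing the $0$-arrows}

Fix integers $e>N\ge3$. Let $Y$ be the set of binary words of length $e$ with $N$
ones that begin and end with $1$. Then $|Y|=\binom{e-2}{N-2}\ge2$. A {\em mark} in a
word is an occurrence of $0^ey0^e$ with $y\in Y$. We call $y$ its {\em core}.

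The core of a mark is disjoint from every other mark. Indeed, otherwise the other
mark contains an end letter of this core. That letter is $1$, so the cores meet.
Each core then lies inside the other mark, and the two marks coincide. It follows
that cores can be changed independently within $Y$ without creating or destroying
marks.

Let $K=(B^{r,j})^{\ot m}$. From
\[
2p^{(r)}_j-p^{(r)}_{j-1}-p^{(r)}_{j+1}=m-2m^{(r)}_j+\sum_{a\sim r}m^{(a)}_j
\]
we see that all words of $K$ have length at least $m/2$. We place a {\em cut} at
position $m/4$, and say that a mark is {\em beyond} the cut if the position of its
first letter exceeds $m/4$. We take $m$ large compared with all constants depending
on $\geh,j,e$.

By Lemma \ref{lem:tube}, a mark far from the ends is {\em carried} along an
$i$-string, and it moves by at most $d$. It does not move if $i\ne0$. There is no
ambiguity in this, because the carried mark is the one in $\word(b')$ that changes
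when we change the given core in $\word(b)$.

\begin{rules}\label{rule}
Let $\pi$ be a permutation of $Y$. The crystal $K_\pi$ has the same elements,
weights and classical arrows as $K$. To apply $\ft{0}$ or $\et{0}$ in $K_\pi$,
first apply it in $K$. If the result is not $0$, apply $\pi$ to the core of each
mark that has just been carried beyond the cut. Apply $\pi^{-1}$ to the core of each
mark that has just been carried back.
\hfill (End of the Rule)
\end{rules}

\begin{proposition}\label{pr:simple}
$K_\pi$ is a simple crystal with the same functions $\veps_i,\vphi_i$ as $K$.
\end{proposition}

\begin{proof}
Fix two indices. Let $C$ be a component of $K$ for these indices, with top element
$b_0$. Every element of $C$ is reached from $b_0$ along at most three strings. Let
$\mathcal M$ be the set of marks of $b_0$ within distance $10d$ of the cut. By Lemma
\ref{lem:tube}, changing their cores gives top elements of components isomorphic to
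$C$. The union of these components is thus identified with $C\times Y^{\mathcal M}$,
with arrows acting on the first factor.

By the same lemma, the element $(b,y)$ is obtained from $b$ by writing $y$ into the
marks carried from $\mathcal M$. Their positions depend only on $b$. A mark that
crosses the cut along an arrow is one of them, as we see by carrying it back to the
top. Let $g$ be the permutation of $C\times Y^{\mathcal M}$ that applies $\pi$ to
those of these marks that lie beyond the cut. For both indices, Rule \ref{rule}
replaces $\et{i},\ft{i}$ by $g\et{i}g^{-1},g\ft{i}g^{-1}$. So $K_\pi$ is a regular
crystal with the same $\veps_i,\vphi_i$ as $K$.

It remains to show that an extremal $b\in K_\pi$ of dominant weight equals $u$.
Such an element is highest. Run it in $K_\pi$ from $A_0$ to $A_0+t$ with inputs
zero. The outputs vanish, and the final state $b'$ is extremal of the same weight.
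Run $b$ in the same way in $K$, and let $b''$ be the final state. By Lemma
\ref{lem:tube} the two runs have the same outputs, and their states differ only in
the cores of marks near the cut. Therefore $\inp_K(b'')$ is the translate of
$\inp_K(b)$ by $-t$. By Proposition \ref{pr:lin}, passing from $b$ to $b''$ adds
$l\alpha_a(t)>0$ to the rigging of every $(a,l)$-string.

A change of cores does not move the first $1$ of a word. So for each $(a,l)$ that
occurs in $\Phi(b)$, the least rigging is larger in $\Phi(b')$ than in $\Phi(b)$. We
can repeat this indefinitely in a finite crystal. Hence $\Phi(b)$ is empty and $b=u$.
\end{proof}

Let $x$ be a $j$-train of color $r$ with $N$ strings. If its shape is $y\in Y$, let
$x^\pi$ be the train of shape $\pi(y)$ with the same least rigging. Otherwise put
$x^\pi=x$.

\begin{proposition}\label{pr:scat}
For fixed $x$ and all sufficiently large $m$ we have $S_{K_\pi}x=\sigma^mx^\pi$.
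\end{proposition}

\begin{proof}
Here $O(1)$ denotes a quantity bounded independently of $m$. We may translate $x$ so
that $x$ and $x^\pi$ vanish above $-A_0$. We compare their runs in $K$ along a
periodic gallery through the alcoves $A_0+kt$. By Proposition \ref{pr:lin} the
outputs are $\sigma^mx$ and $\sigma^mx^\pi$. They vanish below $A_0+k_1t$ for some
$k_1$ with $k_1\alpha_r(t)=m-O(1)$.

For $0\le k\le k_1$, Proposition \ref{pr:lin} shows that the two states at $A_0+kt$
have the rigged configurations $\rho(x)$ and $\rho(x^\pi)$, with $jk\alpha_r(t)$
added to each rigging. Their words have length $jm-O(1)$. The ones in them occupy an
interval of length $O(1)$, which moves steadily from position $O(1)$ to position
$jm-O(1)$. Every alcove of the gallery is within $O(1)$ steps of one of these
alcoves or of one where both states are the vacuum. By Lemma \ref{lem:tube}, a mark
can therefore come near the cut only if the shape of $x$ lies in $Y$, and then only
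during a stretch of $O(1)$ steps.

If the shape is not in $Y$, the run of $x$ is the same in $K_\pi$ as in $K$.
Otherwise choose the stretch to begin and end at alcoves $A_0+kt$, with the unique
mark well before and well beyond the cut. On this stretch the two runs differ only
in the core, by Lemma \ref{lem:tube}. The run of $x$ in $K_\pi$ follows the first
when the mark is not beyond the cut, and the second when it is. After the stretch it
continues as the second, so its output is $\sigma^mx^\pi$.
\end{proof}

\subsection{Main theorems : new crystals and the characterization}

\begin{theorem}\label{th:new}
Fix $r$, $j$ and $Y$. For all large $m$ the following hold.
\begin{itemize}
\item[(i)] The $|Y|!$ simple crystals $K_\pi$ are pairwise nonisomorphic, and
$K_\pi$ is a KR product only for $\pi=\mathrm{id}$.
\item[(ii)] If $\pi\pi'\ne\pi'\pi$, then
$K_\pi\ot K_{\pi'}\not\simeq K_{\pi'}\ot K_\pi$.
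\item[(iii)] Each $K_\pi$ satisfies all those axioms of a perfect crystal of level
$j$ \cite{KMN} that do not refer to a module.
\end{itemize}
\end{theorem}

\begin{proof}
The trains with shape in $Y$ form finitely many $\sigma$-orbits, so Proposition
\ref{pr:scat} holds for all of them at once. Thus $S_{K_\pi}$ acts on their shapes
by $\pi$. A KR product preserves shapes by Proposition \ref{pr:lin}. This proves (i)
and (ii). The axioms in (iii) concern the weights, the functions $\veps_i,\vphi_i$,
and the connectedness of $K_\pi\ot K_\pi$. They follow from the perfectness of $K$
and Proposition \ref{pr:simple}.
\end{proof}

A {\em promotion operator} \cite{BST} on a crystal of type $A_n$ is a map
$\mathrm{pr}$ that rotates weights and satisfies $\mathrm{pr}^{n+1}=\mathrm{id}$ and
$\mathrm{pr}\,\et{i}=\et{i+1}\mathrm{pr}$ for $1\le i<n$. It is {\em connected} if the
affine crystal with $\et{0}=\mathrm{pr}^{-1}\et{1}\mathrm{pr}$ is connected. Theorem
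\ref{th:new} and Corollary \ref{cor:pr} give

\begin{coro}\label{cor:BST}
Let $n\ge2$. For each rectangle, the number of nonisomorphic affine crystals defined
by connected promotion operators on the $A_n$ crystal $B(j\varpi_r)^{\ot m}$ tends
to infinity with $m$.
\end{coro}

\begin{theorem}\label{th:center}
For a simple crystal $B$ of type $A^{(1)}_n$ $(n\ge2)$ or $D^{(1)}_n$ the following
are equivalent.
\begin{itemize}
\item[(i)] $B$ is isomorphic to a tensor product of Kirillov--Reshetikhin crystals.
\item[(ii)] $B$ has a combinatorial $R$ matrix with every simple crystal.
\item[(iii)] $B\ot B'\simeq B'\ot B$ for every simple crystal $B'$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{th:R} shows that (i) implies (ii), and (ii) implies (iii). Assume
(iii), so that $S=S_B$ commutes with every scattering map. By Proposition
\ref{pr:comm} there are integers $\ell^{(r)}_j$ such that $S=T_1^{\ell^{(r)}_j}$ on
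the $j$-solitons of color $r$.

\medskip\noindent
Claim 1: $S=T_1^{\ell}$ on all $j$-trains of color $r$, where $\ell=\ell^{(r)}_j$.

First let $x$ be such a train whose shape $y$ has $N\ge3$ ones and length
$e\ge N+2$. Then $|Y|\ge3$. Let $\pi$ transpose $y$ and some $y'\ne y$. Choose $m$ so
that Proposition \ref{pr:scat} applies to both $x$ and $Sx$. Then
\[
(Sx)^\pi=S(x^\pi)\ne Sx ,
\]
so the shape of $Sx$ is $y$ or $y'$. There are at least two choices of $y'$, so it
is $y$. Thus $Sx=T_1^kx$ for some $k$.

Now let $x$ be any $j$-train of color $r$. Add two $j$-solitons $z,z'$, with $z$ far
to the right of $x$ and $z'$ far to the right of $z$. The sum satisfies
$T_1^j=\sigma$, so it is a $j$-train. Its shape is long, since each shape accounts
for only finitely many $\sigma$-orbits. By locality and the first case,
\[
Sx+T_1^\ell z+T_1^\ell z'=T_1^k(x+z+z')=T_1^kx+T_1^kz+T_1^kz' .
\]
For the second equality, note that on $j$-trains $T_1^k$ is a shift times one of
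$T_1^0,\dots,T_1^{j-1}$. Comparing the rightmost solitons gives $k=\ell$. Claim 1
follows.

\medskip
Write $\lambda=\sum\lambda_r\varpi_r$. If $j>\lambda_r$, then by (\ref{eq:L}) the
soliton $(j,0)$ of color $r$ has first output $j-\lambda_r$. So it is sent to
$(j-\lambda_r,\lambda_r)$, and $\ell^{(r)}_j=\lambda_r$. Put $\ell^{(r)}_0=0$ and
\[
n^{(r)}_j=2\ell^{(r)}_j-\ell^{(r)}_{j-1}-\ell^{(r)}_{j+1}.
\]
Almost all of these integers vanish, and $\ell^{(r)}_j=\sum_s\min(j,s)\,n^{(r)}_s$.
Let $K^\pm$ be the KR product with $(\pm n^{(r)}_s)_+$ factors $B^{r,s}$.

\medskip\noindent
Claim 2: $B\ot K^-\simeq K^+$.

By Claim 1 and Proposition \ref{pr:lin}, the two scattering maps agree on trains. Let
$x\ne0$ be pure and not a train. The diameters of the supports of the $T_1^kx$ are
unbounded. Otherwise $T_1^kx=\sigma^{k'}x$ for some $k>0$ and $k'$, and then all
strings of $x$ have length $k/k'$. So some $T_1^kx$ has a proper splitting with a
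large margin. By induction on the mass, the two maps agree on $T_1^kx$. They commute
with $T_1$, so they agree on $x$. Corollary \ref{cor:local} and Proposition
\ref{pr:det} finish the proof of Claim 2.

\medskip\noindent
Claim 3: $K^-$ has no factors.

Suppose it has a factor $B^{r,s}$, and choose $a\sim r$. In the character of each
crystal keep only the weights in $\lambda+\Z\alpha_r+\Z\alpha_a$, and restrict them
to the corresponding $\mathfrak{sl}_3$. This operation is multiplicative. By
(\ref{eq:top}) it sends $B^{r,k}$ to the complete symmetric polynomial
$h_k(\xi_1,\xi_2,\xi_3)$, with $\xi_1\xi_2\xi_3=1$. It sends $B^{a,k}$ to the dual
character $h_k^*$, and all other KR crystals to $1$. By Claim 2, $h_s$ divides a
product of Laurent polynomials $h_k$ $(k\ne s)$ and $h_k^*$. None of their Newton
polygons is a translate of that of $h_s$. So it suffices to recall that every $h_k$
is irreducible (cf.~\cite{DZ}).

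In fact the projective curve $h_k=0$ is smooth. The polynomial $h_k$ is the divided
difference of $X^{k+2}$ at $\xi_1,\xi_2,\xi_3$. Its partial derivatives are the
divided differences with one point repeated. At a singular point, some
$f=X^{k+2}+c_1X+c_0$ would therefore be divisible by $\prod(X-\xi_i)$, with a
quotient vanishing at each $\xi_i$. This cubic would then divide $(k+2)f-Xf'$, which
has degree at most one. Hence $c_1=c_0=0$ and $\xi=0$, which is absurd.

Claims 2 and 3 give $B\simeq K^+$.
\end{proof}

\subsection{Examples}
\label{subsec:ex}

\begin{example}
Take type $A^{(1)}_n$ and $r=j=1$, so that $K$ consists of the sequences of $m$
letters from $\{1,\dots,n+1\}$. A $1$-train is a sequence of zeros and ones in which
no two ones are adjacent. While it passes through $K$, the state at $A_0+kt$ is a
sequence of letters $1$ with isolated letters $2$. If these stand at
$p_1<\dots<p_N$, the riggings are $p_1-2,\ p_2-4,\dots,p_N-2N$.

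Let $Y=\{1011,\,1101\}$, and let $\pi$ be the transposition. The crystal $K$ only
delays each $1$-train by $m$ sites. For large $m$, the crystal $K_\pi$ causes the
same delay and also interchanges
\[
\cdots0\,1\,0\,0\,1\,0\,1\,0\cdots\quad\longleftrightarrow\quad
\cdots0\,1\,0\,1\,0\,0\,1\,0\cdots .
\]
So $K_\pi$ is not a KR product, although its classical crystal is that of
$(B^{1,1})^{\ot m}$.
\end{example}

\begin{example}
In either type let $r=j=1$ and $Y=\{11001,\,10101,\,10011\}$. For large $m$ we
obtain six simple crystals with the character of $(B^{1,1})^{\ot m}$. Each has a
combinatorial $R$ matrix with every $B^{r,s}$, and in particular with the one-row
crystals studied in \cite{NY,HKOT}. No two of the three crystals attached to
transpositions have a combinatorial $R$ matrix with each other.
\end{example}

\end{document}
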